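\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tube}{\mathcal{L}}
\newcommand{\ring}{\Omega_\circ}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\begin{document}

\title{\textbf{\Large An isoperimetric inequality for closed waveguides in space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that among all tubes of given radius about closed curves of given
length in $\Real^d$, $d\geq3$, the tube about the circle is the unique
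maximizer of the lowest Dirichlet eigenvalue. It is also the unique minimizer
of the torsional rigidity. The tubes need not be thin, and the eigenvalue
inequality comes with an explicit remainder. The planar analogue is classical.
The obstacle in space is twisting: the ground state of the ring is not radial
in the cross-section, so energy is needed to turn it along a non-planar curve.
We control this energy by a Hardy-type inequality. As an application we find
the supremum of the eigenvalue over all closed twisted tubes in $\Real^3$
whose cross-section is a given simply connected neighbourhood of the axis.
\end{abstract}

\section{Introduction}\label{Sec.Intro}

The Dirichlet Laplacian in a tube describes a quantum particle in a
\emph{waveguide}; see \cite{DE,EK} for background. Two deformations of a
straight tube act on it in opposite ways. \emph{Bending} lowers the bottom of
the spectrum \cite{GJ,DE}. \emph{Twisting} is repulsive, as Ekholm,
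Kova\v{r}\'{\i}k and Krej\v{c}i\v{r}\'{\i}k showed in \cite{EKK}.

A closed waveguide has to bend, and one may ask which shape loses the least
energy. In the plane the answer is known. Among closed strips of given length
and width, the annulus maximizes the lowest Dirichlet eigenvalue. This was
proved by Exner, Harrell and Loss \cite{EHL}, and it is related to the earlier
inequalities of Payne and Weinberger \cite{PW} and Hersch \cite{He}. Planar
results of the same kind hold for leaky loops \cite{EHL2} and soft rings
\cite{EL}.

As far as we know, the corresponding question for tubes about closed curves
\emph{in space} has remained open. Two special cases are accessible by known
arguments. The proof in \cite{EHL} applies if the curve lies in a plane. For a
fixed smooth curve and a radius tending to zero, one arrives at the operator
$-d^2/ds^2-|\kappa|^2/4$, where $\kappa$ is the curvature (cf.~\cite{DE}), and
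the circle is then optimal by Fenchel's inequality. The circle is also known
to be optimal for $\delta$-interactions supported by closed curves in
$\Real^3$ \cite{BFKLR}. The comparison of a tube with a torus in \cite{EFK}
goes in the opposite direction and bounds the eigenvalue from below.

In this paper we answer the question in every dimension and for every
admissible radius (Theorem~\ref{Thm.main}). The same proof shows that the ring
has the least torsional rigidity (Theorem~\ref{Thm.torsion}).

Our starting point is the mechanism discovered in \cite{EKK}. If a transverse
state is not rotationally invariant, then turning it along the tube costs an
energy governed by its angular derivative, and this energy competes with the
gain from bending. In \cite{EKK} the invariance is broken by the shape of the
cross-section. Our cross-section is round, but the invariance is broken by the
bending itself, because the ground state of a ring leans towards the centre.
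The planar proof transplants this state to the given curve. In space it would
have to be turned so as to follow the principal normal. The cost would then
depend on the torsion, which our hypotheses do not control.

We therefore carry out the comparison of twisting with bending from \cite{EKK}
in the reverse direction. We let the state lean along the normal component of
the position vector, with a variable amplitude. An exact identity expresses
the energy of the angular derivative through the gain from bending. A
Hardy-type inequality (Theorem~\ref{Thm.Hardy}) then shows that the twisting
never costs more than is gained by leaving the circle. For non-circular
cross-sections the repulsive effect of twisting is turned to advantage, and
the best tube is an infinitely twisted ring (Theorem~\ref{Thm.twisted}).

Section~\ref{Sec.Results} contains the statements. In
Section~\ref{Sec.Hardy} we prove the Hardy inequality and estimate the cost of
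twisting. Section~\ref{Sec.tubes} develops the geometry of closed tubes and
ends with the proofs of Theorems~\ref{Thm.main}--\ref{Thm.twisted}. An
elementary inequality for closed curves is proved in the Appendix.

Throughout, functions are real-valued and $\lambda_1(U)$ is the lowest
Dirichlet eigenvalue of a bounded open set $U$. We put $n:=d-1\geq2$, denote
by $B$ the open unit ball of $\Real^n$, and set $E_1:=\lambda_1(B)$. Points of
$B$ are written $t=(t_1,t')$ with $t'=(t_2,\dots,t_n)$, and
$\ee:=(1,0,\dots,0)$.

\section{Main results}\label{Sec.Results}

\subsection{Closed tubes}

Let $\Gamma:\Real/L\mathbb{Z}\to\Real^d$ be a closed unit-speed curve of class
$C^2$, with tangent $T:=\dot\Gamma$ and curvature vector
$\kappa:=\ddot\Gamma$. The \emph{tube} $\Omega$ of radius $a>0$ is the image
of the mapping
\[
  \tube(s,t):=\Gamma(s)+t\,,\qquad t\perp T(s)\,,\quad |t|<a\,.
\]
We make the usual assumptions
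\begin{equation}\label{Ass}
  a\,\|\kappa\|_\infty<1\qquad\text{and}\qquad\tube\text{ is injective}\,.
\end{equation}
Let $\mean{f}:=L^{-1}\int_0^Lf\,ds$ denote the mean along the curve, and put
\begin{equation}\label{m}
  R:=\frac{L}{2\pi}\,,\qquad
  m:=R^{-2}\,\big\langle\,|\Gamma-\mean{\Gamma}|^2\,\big\rangle\,.
\end{equation}
By Wirtinger's inequality $0<m\leq1$, and $m=1$ only for the circle (see the
Appendix). Since
$1=-\mean{(\Gamma-\mean\Gamma)\cdot\kappa}\leq R\,\|\kappa\|_\infty$, we have
$a<R$. The circle of length $L$ therefore satisfies \eqref{Ass} as well. We
call its tube the \emph{ring} and denote it by $\ring$. The sets $\Omega$ and
$\ring$ have the same volume.

\begin{Theorem}\label{Thm.main}
Let $d\geq3$ and assume \eqref{Ass}. Then
\begin{equation}\label{main}
  \lambda_1(\Omega)\ \leq\ \lambda_1(\ring)-\frac{1-m}{9R^2}\,.
\end{equation}
In particular $\lambda_1(\Omega)\leq\lambda_1(\ring)$, with equality if and
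only if $\Gamma$ is a circle.
\end{Theorem}

The remainder depends neither on the radius nor on the dimension.

For $\lambda\in\Real$ and a bounded open set $U$, let
\[
  P_\lambda(U):=\sup_{\Psi\in H_0^1(U)}
  \int_U\big(2\Psi-|\nabla\Psi|^2+\lambda\Psi^2\big)\ \in(0,\infty]\,.
\]
Thus $P_0$ is the torsional rigidity. For $\lambda<\lambda_1(U)$, the number
$P_\lambda(U)$ is the Laplace transform of the heat content at $-\lambda$.

\begin{Theorem}\label{Thm.torsion}
Let $d\geq3$ and assume \eqref{Ass}. Then $P_\lambda(\Omega)\geq
P_\lambda(\ring)$ for every $\lambda<\lambda_1(\ring)$, with equality if and
only if $\Gamma$ is a circle.
\end{Theorem}

Now let $d=3$ and let $\omega\subset\Real^2$ be a bounded, simply connected
domain containing the origin. Put $a:=\sup_{t\in\omega}|t|$ and
$b:=\dist(0,\pd\omega)$. Given a curve satisfying \eqref{Ass} and a periodic
$C^1$ orthonormal frame $\{N_1,N_2\}$ of its normal planes, we call
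\[
  \big\{\Gamma(s)+t_1N_1(s)+t_2N_2(s)\ \big|\ s\in\Real,\ t\in\omega\big\}
\]
a \emph{closed twisted tube} with cross-section $\omega$.

\begin{Theorem}\label{Thm.twisted}
Let $L>2\pi a$. The supremum of $\lambda_1$ over all closed twisted tubes of
length $L$ and cross-section $\omega$ equals the lowest eigenvalue of the ring
of length $L$ and radius $b$. It is approached by twisting $\omega$ faster and
faster about the circle. It is attained if and only if $\omega$ is a disc
centred at the origin.
\end{Theorem}

\subsection{Twisting in the cross-section}\label{Sec.cross}

Take $a=1$. If the curvature vector equals $k\in\Real^n$, $|k|\leq1$, then the
transverse energy, measured from a level $\lambda$, is
\begin{equation}\label{Ek}
  \E_k[f]:=\int_B\big(|\nabla f|^2-\lambda f^2\big)\,(1-k\cdot t)\,dt\,,
  \qquad f\in H_0^1(B)\,.
\end{equation}
The ring corresponds to $k=\eps\,\ee$ with $\eps=1/R$. Its ground state is
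even in $t_2$. As in \cite{EKK}, the effect of turning it is described by the
angular derivative
\[
  \pd_\tau:=t_2\,\pd_1-t_1\,\pd_2\,,
\]
which produces a function odd in $t_2$. Such functions obey the following
Hardy-type inequality.

\begin{Theorem}\label{Thm.Hardy}
Let $|\eps|\leq1$ and $\lambda\leq E_1$. If $u\in H_0^1(B)$ is odd in $t_2$,
then
\begin{equation}\label{Hardy}
  \E_{\eps\ee}[u]\ \geq\ \int_B\frac{2\sqrt{1-t_1^2}}{1-|t|^2}\;u^2\,dt\,.
\end{equation}
\end{Theorem}

The weight does not deteriorate as $\eps\to1$, when the hole of the ring
closes. This is why no thinness is needed in Theorems~\ref{Thm.main}
and~\ref{Thm.torsion}.

\section{Hardy inequality and the cost of twisting}\label{Sec.Hardy}

\subsection{Preliminaries}

Let $\J=\J(r)$, $r=|t|$, be the ground state of $B$ with $\J(0)=1$. If
$j_1<j_2<\dots$ are the positive zeros of the Bessel function $J_{n/2-1}$,
then $\J(r)=\prod_{i}(1-j_1^2r^2/j_i^2)$; see \cite[\S15.41]{Wa}. All terms of
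the logarithmic derivative have the same sign, and the first one gives
\begin{equation}\label{Bessel}
  -\frac{\J'(r)}{r\,\J(r)}\geq\frac{2}{1-r^2}\,,\qquad 0<r<1\,.
\end{equation}

We shall use the classical ground-state substitution. If $h$ and $v$ are
smooth and positive on an open set $U$ and $u\in C_0^\infty(U)$, then
\begin{equation}\label{substitution}
  \int_U h\,|\nabla u|^2
  =\int_U h\,v^2\,|\nabla(u/v)|^2-\int_U\frac{\Div(h\nabla v)}{v}\,u^2\,.
\end{equation}

\begin{Lemma}\label{Lem.mean}
Let $\lambda\leq E_1$. If $f\in H_0^1(B)$ has mean zero on almost every sphere
$|t|=r$, then
\[
  \E_0[f]\geq\int_B\frac{4f^2}{1-|t|^2}\,dt\,.
\]
\end{Lemma}

\begin{proof}
By density and Fatou's lemma we may take $f\in C_0^\infty(B)$, so that
$f(0)=0$. The first non-zero eigenvalue of the unit sphere is $n-1$, whence
\[
  \int_B|\nabla f|^2\geq\int_B\Big((\pd_rf)^2+\frac{n-1}{r^2}\,f^2\Big).
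\]
By \eqref{Bessel}, the function $v:=r\J$ satisfies
\[
  -v''-\frac{n-1}{r}\,v'+\frac{n-1}{r^2}\,v-E_1v=-2\J'\geq\frac{4v}{1-r^2}\,.
\]
Now apply \eqref{substitution} on each ray, with the weight $r^{n-1}$. The
boundary term at the origin is $O(r^n)$ and disappears.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm.Hardy}}

The left-hand side of \eqref{Hardy} is non-increasing in $\lambda$ and affine
in $\eps$. The right-hand side is unchanged by the reflection
$t_1\mapsto-t_1$. So it is enough to treat $\lambda=E_1$ and $\eps=1$. Since
$u$ is odd, it is also enough to prove the inequality on the half-ball
$B_+:=B\cap\{t_2>0\}$ for $u\in C_0^\infty(B_+)$.

Put
\[
  h:=1-t_1\,,\qquad D:=1-|t|^2\,,\qquad y:=t-\ee\,,
\]
so that $|y|^2=h^2+|t'|^2=2h-D$. We use \eqref{substitution} with
\[
  v:=\J g\,,\qquad g:=\frac{t_2}{h\,|y|}\,.
\]
The operator $M:=h^{-1}\Div h\nabla=\pd_h^2+h^{-1}\pd_h+\Delta_{t'}$ is the
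Laplacian of $\Real^{n+1}$ acting on axially symmetric functions, and $|y|$ is
the distance to the origin of that space. Hence
$M(t_2/|y|)=-n\,t_2/|y|^3$. Together with $M(1/h)=1/h^3$ and the product rule,
this gives
\[
  -\frac{Mg}{g}=\frac{n-2}{|y|^2}-\frac1{h^2}\,.
\]
Moreover, since $2\,t\cdot y=|y|^2-D$,
\[
  M\J=-E_1\J-\frac{t_1}{h}\,\frac{\J'}{r}\,,\qquad
  2\,t\cdot\nabla\log g=1+\frac{2t_1}{h}+\frac{D}{|y|^2}\,.
\]
Consequently,
\[
  -\frac{Mv}{v}-E_1
  =\frac{n-2}{|y|^2}-\frac1{h^2}
  -\frac{\J'}{r\J}\Big(\frac1h+\frac{D}{|y|^2}\Big).
\]
We insert \eqref{Bessel}, discard the term with $n-2$, and write
$\xi:=|y|^2/h$:
\[
  h\Big(-\frac{Mv}{v}-E_1\Big)
  \geq\frac2D-\frac1h+\frac{2h}{|y|^2}
  =\frac1D\Big(\xi+\frac{2D}{\xi}\Big).
\]
Finally $\xi=h+|t'|^2/h\geq2|t'|$, and therefore
\[
  \Big(\xi+\frac{2D}{\xi}\Big)^2\geq\xi^2+4D\geq4|t'|^2+4D=4\,(1-t_1^2)\,.
\]
In view of \eqref{substitution}, this proves \eqref{Hardy}. \qed

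\subsection{Bending versus twisting}\label{Sec.versus}

Let $a=1$, $\eps:=1/R\in(0,1)$ and $\lambda_\circ:=\lambda_1(\ring)$. We treat
two cases simultaneously:
\[
  \text{(E)}\quad\lambda=\lambda_\circ\,,\ \mu=0\,;\qquad\qquad
  \text{(T)}\quad\lambda<\lambda_\circ\,,\ \mu=1\,.
\]
Define
\[
  \F_k[f]:=\E_k[f]-2\mu\int_Bf\,(1-k\cdot t)\,dt\,,\qquad
  \F_\circ:=\F_{\eps\ee}\,,\qquad\E_\circ:=\E_{\eps\ee}\,.
\]

Let $\psi$ be a positive ground state of the ring in case~(E), and the
maximizer of $P_\lambda(\ring)$ in case~(T). By uniqueness, $\psi$ has all the
symmetries of the ring. It is thus a function of $t\in B$ alone, where $\ee$
points to the centre of the circle, and it is invariant under the orthogonal
maps fixing $\ee$. It is smooth on $\overline B$, vanishes on $\pd B$, and
solves
\begin{equation}\label{equation}
  -\Delta\psi+\frac{\eps}{1-\eps t_1}\,\pd_1\psi=\lambda\psi+\mu\,.
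\end{equation}
We have $\F_\circ[\psi]=0$ in case~(E) and
$\F_\circ[\psi]=-P_\lambda(\ring)/L$ in case~(T). In both cases
\begin{equation}\label{expansion}
  \F_\circ[\psi+f]=\F_\circ[\psi]+\E_\circ[f]
  \quad\text{and}\quad\E_\circ[f]\geq0\,,\qquad f\in H_0^1(B)\,.
\end{equation}
The trial function $(1-\eps t_1)^{-1/2}\J$ and the bound
$(1-\eps t_1)^{-2}\geq1+2\eps t_1$ give
\begin{equation}\label{below}
  \lambda_\circ\leq E_1-\frac{\eps^2}{4}\,
  \frac{\int_B\J^2\,(1-\eps t_1)^{-2}}{\int_B\J^2}
  \leq E_1-\frac{\eps^2}{4}\,.
\end{equation}
In particular, Lemma~\ref{Lem.mean} and Theorem~\ref{Thm.Hardy} apply.

Write $\psi=\psi_0+\psi_*$, where $\psi_0$ is the mean of $\psi$ over the
spheres $|t|=r$. Define two numbers by
\begin{equation}\label{alphabeta}
  \alpha:=\E_\circ[\psi_*]\,,\qquad\alpha+2\beta:=\E_0[\psi_*]\,.
\end{equation}
They determine both the gain from bending and the energy of the angular
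derivative.

\begin{Lemma}\label{Lem.identities}
We have $\alpha\geq0$, $\beta\geq0$ and $\alpha+\beta>0$. For all
$\varrho\in\Real$ and $|k|\leq1$,
\begin{equation}\label{bending}
  \F_k[\psi_0+\varrho\,\psi_*]-\F_\circ[\psi]
  =\alpha\Big(1+\varrho^2-2\varrho\,\frac{k_1}{\eps}\Big)
  +2\beta\varrho^2\Big(1-\frac{k_1}{\eps}\Big).
\end{equation}
Moreover,
\begin{equation}\label{twisting}
  \E_\circ[\pd_\tau\psi]=\alpha+\beta\,.
\end{equation}
\end{Lemma}

\begin{proof}
The left-hand side of \eqref{bending} is affine in $k$. It depends on $k_1$
only, because $\psi_0+\varrho\psi_*$ is even in $t'$. So it is enough to check
two values of $k$. For $k=\eps\ee$ it equals $\alpha(1-\varrho)^2$ by
\eqref{expansion}, as claimed. Since $\psi_0$ is radial, the case $\varrho=0$
of this gives
\begin{equation}\label{radial}
  \F_0[\psi_0]=\F_\circ[\psi_0]=\F_\circ[\psi]+\alpha\,.
\end{equation}
For $k=0$ there are no mixed terms between $\psi_0$ and $\psi_*$. The
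left-hand side is then $\alpha+\varrho^2(\alpha+2\beta)$, again as claimed.

Let $\psi_\theta$ be $\psi$ rotated by the angle $\theta$ in the
$(t_1,t_2)$-plane. Then $\F_\circ[\psi_\theta]=\F_k[\psi]$ for some $k$ with
$k_1=\eps\cos\theta$. By \eqref{expansion} and \eqref{bending} with
$\varrho=1$,
\[
  \E_\circ[\psi_\theta-\psi]=2\,(\alpha+\beta)\,(1-\cos\theta)\,.
\]
Dividing by $\theta^2$ and letting $\theta\to0$, we get \eqref{twisting}.

It remains to check the signs. We have $\alpha\geq0$ by \eqref{expansion}.
Split $\psi_*=\psi_++\psi_-$ into its even and odd parts under $t\mapsto-t$.
The bilinear form
\[
  \mathcal{B}(f,g):=\E_0(f,g)-\E_\circ(f,g)
  =\eps\int_Bt_1\,(\nabla f\cdot\nabla g-\lambda fg)
\]
couples only functions of opposite parity, so
$\beta=\mathcal{B}(\psi_-,\psi_+)$. The function $\psi_+$ is even and has zero
spherical means. Hence \eqref{equation} gives
\[
  0=\mu\int_B\psi_+\,(1-\eps t_1)=\E_\circ(\psi,\psi_+)
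  =\E_0[\psi_+]-\mathcal{B}(\psi_-,\psi_+)\,.
\]
Thus $\beta=\E_0[\psi_+]\geq0$.

If $\alpha=\beta=0$, then $\psi_*=0$ by Lemma~\ref{Lem.mean}, so $\psi$ is
radial. The first-order term in \eqref{equation} must then be radial too. This
forces $\nabla\psi=0$ and hence $\psi=0$, which is impossible.
\end{proof}

We can now bound the energy needed to change the amplitude and the direction
of $\psi_*$ along a tube.

\begin{Proposition}\label{Prop.cost}
Let $k=(k_1,k_2,0,\dots,0)$ with $|k|<1$ and $k_2\geq0$. Then
\[
  \int_B\frac{(k_1\psi_*+k_2\,\pd_\tau\psi)^2}{1-k\cdot t}\,dt
  \ \leq\ \alpha+\tfrac54\,\beta\,.
\]
\end{Proposition}

\begin{proof}
Replace the denominator by the smaller function $W:=1-k_1t_1-k_2|t_2|$. Both
$W$ and $\psi_*$ are even in $t_2$, while $\pd_\tau\psi$ is odd. The mixed
term therefore integrates to zero.

Put $\ell:=\sqrt{1-t_1^2}$, so that $1-|t|^2=\ell^2-|t'|^2$. By the
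Cauchy--Schwarz inequality, $k_1t_1+k_2|t_2|\leq|t|$ and
$k_1t_1+k_2\ell\leq1$. Hence
\[
  W\geq1-|t|\geq\frac{1-|t|^2}{2}\,,\qquad
  W\geq k_2\,(\ell-|t'|)\geq k_2\,\frac{1-|t|^2}{2\ell}\,.
\]
We use the first bound and Lemma~\ref{Lem.mean} for $\psi_*$, and the second
bound and Theorem~\ref{Thm.Hardy} for $\pd_\tau\psi$. By \eqref{alphabeta} and
\eqref{twisting},
\begin{align*}
  \int_B\frac{k_1^2\psi_*^2+k_2^2(\pd_\tau\psi)^2}{W}
  &\leq\tfrac12k_1^2\,\E_0[\psi_*]+k_2\,\E_\circ[\pd_\tau\psi]\\
  &=\big(\tfrac12k_1^2+k_2\big)\,\alpha+\big(k_1^2+k_2\big)\,\beta\,.
\end{align*}
Since $k_1^2\leq1-k_2^2$, the two brackets are at most $1$ and $\frac54$,
respectively.
\end{proof}

\section{Closed tubes}\label{Sec.tubes}

The statements of Theorems~\ref{Thm.main} and~\ref{Thm.torsion} are invariant
under scaling. Until Section~\ref{Sec.last} we take $a=1$ and keep the
notation of Section~\ref{Sec.versus}.

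\subsection{The Laplacian}

Near any $s$ we identify the normal spaces of $\Gamma$ with $\Real^n$ by a
\emph{parallel} orthonormal frame, that is, a frame whose derivatives are
tangent to $\Gamma$ \cite{Bi}. Such a frame is of class $C^1$ and is unique up
to a constant orthogonal map. It need not close up, but we only use it
locally. In these coordinates the Euclidean metric is
\[
  h^2\,ds^2+|dt|^2\,,\qquad h(s,t):=1-\kappa(s)\cdot t\,.
\]
For $\Psi\in H_0^1(\Omega)$ we therefore have
\begin{align}
  \G[\Psi]&:=\int_\Omega\big(|\nabla\Psi|^2-\lambda\Psi^2-2\mu\Psi\big)
  \nonumber\\
  &\phantom{:}=\int_0^L\Big(\F_{\kappa(s)}[\Psi(s,\cdot)]
  +\int_B\frac{(\pd_s\Psi)^2}{1-\kappa(s)\cdot t}\,dt\Big)\,ds\,.
  \label{form}
\end{align}
The integrand of the outer integral does not depend on the choice of the
frame.

\subsection{A normal field}

Let $x:=\eps\,(\Gamma-\mean\Gamma)$, so that $\dot x=\eps T$ and
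$\mean{|x|^2}=m$. Put
\[
  p:=x\cdot T\,,\qquad w:=p\,T-x\,,\qquad\varrho:=|w|\,.
\]
Then $w$ is a normal field of class $C^1$ and $|x|^2=\varrho^2+p^2$. For the
circle, $p=0$ and $w$ is the unit principal normal. Differentiating, we find
\begin{equation}\label{derivatives}
  \dot p=\eps-\kappa\cdot w\,,\qquad
  \dot w=p\,\kappa-(\kappa\cdot w)\,T\,.
\end{equation}
In a parallel frame the derivative of $w$ is thus $p\,\kappa$. No torsion
appears here, which is the reason for choosing this field.

The first identity below is a version of Minkowski's formula; for its
geometric and spectral uses see \cite{Ch,Re}.

\begin{Lemma}\label{Lem.field}
We have
\begin{align}
  \big\langle2\,\eps^{-1}\kappa\cdot w-1-\varrho^2\big\rangle
  &=\mean{p^2}+1-m\,,\label{first}\\
  \big\langle\eps^{-1}\varrho\;\kappa\cdot w-\varrho^2\big\rangle
  &\geq\tfrac34\,\mean{p^2}+\tfrac14\,m\,(1-m)\,.\label{second}
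\end{align}
\end{Lemma}

\begin{proof}
Since $\mean{\dot p}=0$, we have $\mean{\kappa\cdot w}=\eps$. Together with
$\mean{\varrho^2}=m-\mean{p^2}$, this gives \eqref{first}.

Write $p=|x|\sin\vartheta$ and $\varrho=|x|\cos\vartheta$ with
$|\vartheta|\leq\pi/2$. The function
\[
  G(p,\varrho):=\tfrac12\big((p^2+\varrho^2)\,\vartheta+p\,\varrho\big)
\]
is of class $C^1$ on the closed half-plane $\varrho\geq0$, with
$G_p=\varrho+p\,\vartheta$ and $G_\varrho=\varrho\,\vartheta$. Along the curve
$\varrho$ is Lipschitz, and $\varrho\dot\varrho=p\;\kappa\cdot w$ almost
everywhere by \eqref{derivatives}. Hence
\[
  \frac{d}{ds}\,G(p,\varrho)
  =\eps\,(\varrho+p\,\vartheta)-\varrho\;\kappa\cdot w\,,
\]
and so
\[
  \mean{\eps^{-1}\varrho\;\kappa\cdot w}
  =\big\langle|x|\,(\cos\vartheta+\vartheta\sin\vartheta)\big\rangle\,.
\]
A comparison of derivatives shows that
$\cos\vartheta+\vartheta\sin\vartheta\geq1+\frac12\sin^2\vartheta$. By
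Lemma~\ref{Lem.Fourier} in the Appendix, $|x|\leq\pi/2<2$, so that
$\frac12|x|\sin^2\vartheta\geq\frac14p^2$. The left-hand side of
\eqref{second} is therefore at least
\[
  \big\langle|x|-|x|^2\big\rangle+\tfrac54\,\mean{p^2}\,.
\]
The second inequality of Lemma~\ref{Lem.Fourier} completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{Thm.main} and~\ref{Thm.torsion}}

For $0\neq w\in\Real^n$, let $O_w$ be any orthogonal map with
$O_ww=|w|\,\ee$. Define
\[
  F(w,t):=\psi_0(t)+|w|\;\psi_*(O_wt)\,,\qquad F(0,t):=\psi_0(t)\,.
\]
By the symmetry of $\psi$, this does not depend on the choice of $O_w$, and it
is unchanged when the same orthogonal map is applied to $w$ and $t$. The
function $F$ is smooth for $w\neq0$. Its second term is homogeneous of degree
one in $w$, so $F$ is locally Lipschitz. Consequently,
\[
  \Psi(s,t):=F(w(s),t)
\]
is a well-defined Lipschitz function on the whole closed tube. It vanishes on
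the boundary and thus belongs to $H_0^1(\Omega)$.

Fix $s$ with $w(s)\neq0$. Choose the parallel frame so that, at this point,
\[
  w=\varrho\,\ee\,,\qquad\kappa=(k_1,k_2,0,\dots,0)\,,\qquad k_2\geq0\,.
\]
Then $\Psi(s,\cdot)=\psi_0+\varrho\,\psi_*$ and $\varrho\,k_1=\kappa\cdot w$.
By \eqref{derivatives}, the length of $w$ changes at the rate $p\,k_1$, and
its direction turns towards the second axis at the rate $p\,k_2/\varrho$.
Since $\pd_\tau\psi_*=\pd_\tau\psi$, it follows that
\[
  \pd_s\Psi=p\,\big(k_1\psi_*+k_2\,\pd_\tau\psi\big)\,.
\]
By \eqref{bending} and Proposition~\ref{Prop.cost}, the integrand in
\eqref{form} is at most
\[
  \F_\circ[\psi]
  -\alpha\big(2\,\eps^{-1}\kappa\cdot w-1-\varrho^2\big)
  -2\beta\big(\eps^{-1}\varrho\;\kappa\cdot w-\varrho^2\big)
  +\big(\alpha+\tfrac54\beta\big)\,p^2\,.
\]
The same bound holds for almost every $s$ with $w(s)=0$. Indeed, $\dot w=0$
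almost everywhere on that set. There $\pd_s\Psi=0$, and \eqref{bending}
applies with $\varrho=0$.

We now average over $s$ and use Lemma~\ref{Lem.field}. The terms containing
$\alpha\mean{p^2}$ cancel, and those containing $\beta\mean{p^2}$ have the
total coefficient $\frac54-\frac32<0$. We arrive at
\begin{equation}\label{final}
  L^{-1}\,\G[\Psi]\ \leq\
  \F_\circ[\psi]-(1-m)\big(\alpha+\tfrac12\,m\,\beta\big)\,.
\end{equation}
Note that $\alpha+\frac12m\beta>0$ by Lemma~\ref{Lem.identities}.

In case~(T), inequality \eqref{final} yields
\[
  P_\lambda(\Omega)\geq-\G[\Psi]
  \geq P_\lambda(\ring)+L\,(1-m)\big(\alpha+\tfrac12\,m\,\beta\big)\,.
\]
Since $m<1$ unless $\Gamma$ is a circle, Theorem~\ref{Thm.torsion} follows.

In case~(E) we have $\F_\circ[\psi]=0$, and it remains to estimate the norm of
$\Psi$. By \eqref{radial} and \eqref{below},
\[
  \alpha=\E_0[\psi_0]\geq\tfrac14\,\eps^2\,\|\psi_0\|_{L^2(B)}^2\,.
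\]
By Lemma~\ref{Lem.mean},
$\|\psi_*\|_{L^2(B)}^2\leq\frac14(\alpha+2\beta)$. Using $h\leq2$,
$\mean{\varrho^2}\leq m\leq1$ and $R>1$, we obtain
\begin{align*}
  L^{-1}\|\Psi\|_{L^2(\Omega)}^2
  &\leq2\,\|\psi_0\|_{L^2(B)}^2+2m\,\|\psi_*\|_{L^2(B)}^2\\
  &\leq8R^2\alpha+\tfrac12\,m\,(\alpha+2\beta)
  \ \leq\ 9R^2\big(\alpha+\tfrac12\,m\,\beta\big)\,.
\end{align*}
Also $\Psi\neq0$, because its spherical means are given by $\psi_0>0$. The
variational principle and \eqref{final} now give
\[
  \lambda_1(\Omega)-\lambda_\circ
  \leq\frac{\G[\Psi]}{\|\Psi\|_{L^2(\Omega)}^2}\leq-\frac{1-m}{9R^2}\,.
\]
This proves Theorem~\ref{Thm.main}. \qed

\subsection{Proof of Theorem~\ref{Thm.twisted}}\label{Sec.last}

Let $\Lambda$ be the lowest eigenvalue of the ring of length $L$ and
radius~$b$. Every closed twisted tube contains the round tube of radius $b$
about the same curve. Its lowest eigenvalue is therefore at most $\Lambda$, by
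Theorem~\ref{Thm.main}. If $\omega$ is the disc $\{|t|<b\}$, the ring gives
equality. Otherwise the twisted tube is a connected set which contains an open
set disjoint from the round tube. Its ground state is positive, so the
inequality is strict.

We show next that $\Lambda$ is approached. The idea that fast twisting leaves
only the inscribed round tube is described in \cite[Sec.~2.2]{BHK}; see also
\cite{K}. Let $\Gamma$ be the circle and $\ring$ its ring of radius~$a$. We use
the coordinates $(s,t)$ given by the parallel frame, which is periodic in this
case. Let $\Omega_N\subset\ring$ be the twisted tube whose frame makes $N$
uniform turns with respect to the parallel one.

Since $\omega$ is simply connected, every circle $|t|=r>b$ contains a point
outside $\omega$. Hence, for $\Psi\in C_0^\infty(\Omega_N)$ and $|t|>b$, the
function $s\mapsto\Psi(s,t)$ vanishes at $N$ equally spaced points. The factor
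$h$ is independent of $s$ and at most $2$. The one-dimensional Poincar\'e
inequality therefore gives
\begin{equation}\label{outside}
  \int_{\Omega_N\cap\{|t|>b\}}\Psi^2
  \leq4\Big(\frac{L}{\pi N}\Big)^2\int_{\Omega_N}|\nabla\Psi|^2\,,
\end{equation}
and this extends to $H_0^1(\Omega_N)$.

The normalized ground states of $\Omega_N$, extended by zero, are bounded in
$H_0^1(\ring)$ because $\lambda_1(\Omega_N)\leq\Lambda$. Any subsequence has a
further subsequence converging weakly in $H_0^1(\ring)$ and strongly in
$L^2(\ring)$. The limit has norm one, and it vanishes for $|t|>b$ by
\eqref{outside}. It thus belongs to $H_0^1$ of the ring of radius~$b$, whose
boundary is smooth. By lower semicontinuity,
$\Lambda\leq\liminf_{N\to\infty}\lambda_1(\Omega_N)$. \qed

\section{Conclusions}\label{Sec.end}

We have shown that the ring is the optimal closed tube with a round
cross-section, in every dimension $d\geq3$ and for every radius allowed by
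\eqref{Ass}. Leaving the plane forces the transverse state to twist, and
twisting is repulsive. By Proposition~\ref{Prop.cost}, however, this repulsion
cannot make up for the additional bending. For a non-circular cross-section
twisting can be produced without any additional bending, and
Theorem~\ref{Thm.twisted} says exactly how much it can achieve.

The injectivity in \eqref{Ass} was not used in the proofs of
Theorems~\ref{Thm.main} and~\ref{Thm.torsion}. Both hold for immersed tubes
equipped with the induced metric. We have not tried to optimize the constant
$9$ in \eqref{main}.

The Dirichlet condition and the shape of the cross-section both enter through
\eqref{Bessel}. Our argument therefore does not cover Robin boundary
conditions, annular cross-sections, or the spatial version of the soft rings
of \cite{EL}. Theorem~\ref{Thm.torsion} also suggests the stronger statement
that the ring minimizes the heat content at each fixed time. We leave these
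questions open.

\appendix
\section{An inequality for closed curves}\label{Appendix}

We use the Fourier method of Hurwitz \cite{Hu}. Let
$x=(\Gamma-\mean\Gamma)/R$ and $p=x\cdot T$. As a function of $\sigma=s/R$,
the curve $x$ is $2\pi$-periodic, has unit speed and has mean zero. Write
$x=\sum_jx_j\,e^{ij\sigma}$, where $x_0=0$ and $x_{-j}=\overline{x_j}$. Then
\begin{equation}\label{Parseval}
  m=2\sum_{j\geq1}|x_j|^2\,,\qquad
  1-m=2\sum_{j\geq2}(j^2-1)\,|x_j|^2\geq6\sum_{j\geq2}|x_j|^2\,.
\end{equation}
In particular $m\leq1$. If $m=1$, only the first harmonic is present, and
unit speed forces $x$ to be a circle.

\begin{Lemma}\label{Lem.Fourier}
We have $|x|\leq\pi/2$ and
\[
  \big\langle|x|^2-|x|\big\rangle
  \leq\tfrac12\,\mean{p^2}-\tfrac14\,m\,(1-m)\,.
\]
\end{Lemma}

\begin{proof}
Since $\mean{x}=0$, the number $|x(\sigma)|$ is at most the mean distance from
$x(\sigma)$ to the points of the curve. This is at most the mean distance
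along the curve, which equals $\pi/2$.

Let $Y:=|x|^2=\sum_jY_j\,e^{ij\sigma}$. Then $Y_0=m$ and $dY/d\sigma=2p$, so
that $\mean{p^2}=\frac12\sum_{j\geq1}j^2|Y_j|^2$. Consequently,
\[
  \mean{Y^2}=m^2+2\sum_{j\geq1}|Y_j|^2\leq m^2+\mean{p^2}+\tfrac32\,|Y_1|^2\,.
\]
Because $x_0=0$, we have $|Y_1|\leq2\sum_{j\geq1}|x_j|\,|x_{j+1}|$. The
Cauchy--Schwarz inequality and \eqref{Parseval} give
$|Y_1|^2\leq\frac13m(1-m)$. Hence
\[
  \mean{Y^2-Y}\leq\mean{p^2}-\tfrac12\,m\,(1-m)\,.
\]
It remains to note that $|x|^2-|x|\leq\frac12(Y^2-Y)$, which is equivalent to
$|x|\,(|x|-1)^2\,(|x|+2)\geq0$.
\end{proof}

\end{document}
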